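\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{observation}{Observation}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}

\title{General Contracts for Sequential and Combinatorial Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study general (non-linear) contracts for an agent with exponentially many strategies, such as an agent who acts sequentially or combines actions. We ask when an algorithm for the agent's problem yields a near-optimal contract for the principal. Such a reduction was known for two outcomes, or equivalently for linear contracts.

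We show that an FPTAS for the agent's problem gives an FPTAS for the optimal general contract in two cases: for every constant number $m$ of outcomes when the actions are complement-free, and for $m\le 3$ with no assumption on the actions. Three is the exact limit. With four outcomes, and an agent who runs a single $N$-state process and only decides when to quit, it is NP-hard to approximate the optimal contract within a factor of $(1-\eps)N$, whereas linear contracts achieve a factor of $N$. With four outcomes and $n$ simultaneous supermodular actions, it is NP-hard to achieve a factor of $n^{1-\eps}$. In both models the agent's problem and the two-outcome contract problem are solvable in polynomial time.

One bound accounts for the threshold. If costs are at most $\kappa$ times the optimal welfare, then $\Omega(\kappa^{(m-3)/2})$ best-response queries are needed for a constant-factor approximation. Up to a factor polynomial in the encoding length and $1/\eps$, this many suffice for a $(1-\eps)$-approximation.
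\end{abstract}

\section{Introduction}

Contract theory asks how to pay for work that cannot be observed. In the principal-agent model \cite{Hol79,GH83}, an agent chooses a costly action, which leads at random to one of $m$ outcomes. The principal sees only the outcome and commits in advance to a payment for each one. When the actions are listed explicitly, one linear program per action finds her best contract.

Much of algorithmic contract theory (see \cite{survey}) concerns agents whose options are too many to list. The agent may take any subset of $n$ actions \cite{DEFK21}, or take actions one at a time and adapt to their results \cite{EFS}. Nearly all algorithms for such agents optimize over \emph{linear} contracts, which pay a fixed share of the reward. For these contracts there is a general reduction: an algorithm for the agent's best response yields a fully polynomial-time approximation scheme (FPTAS) for the principal \cite{DEFK21,DEFK25}. Linear contracts are optimal with two outcomes. With three outcomes they can already lose a factor of $\Omega(n)$ \cite{EFS}.

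Ezra, Feldman and Schlesinger \cite{EFS} began the study of \emph{general} contracts for such agents. For independent sequential actions and constant $m$, they compute the optimal contract in polynomial time. Their algorithm relies on Weitzman's index rule \cite{Wei79}, which splits the space of contracts into polynomially many cells with a fixed set of optimal strategies. Other agents need not have an index rule, and may have exponentially many best responses. As they note, results about the agent's problem do not by themselves carry over to the principal's. This leaves a basic question.

\begin{quote}
\emph{With a constant number of outcomes, does an efficient algorithm for the agent's problem yield a near-optimal general contract?}
\end{quote}

\subsection{Our Contributions}

The answer is yes when there are at most three outcomes, and yes when the actions do not complement one another. With four outcomes and complementary actions it is no. The table assumes an algorithm for the agent's problem; its first column was known.

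\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Actions & $m=2$ & $m=3$ & constant $m\ge4$\\
\hline
Complement-free & FPTAS & FPTAS & FPTAS\\
Arbitrary & FPTAS & FPTAS & hard to beat linear contracts\\
\hline
\end{tabular}
\end{center}

\paragraph{Complement-free actions.}
Call the actions \emph{complement-free} if using them together neither lowers their costs nor makes a non-zero outcome more likely than the sum of their separate contributions (Definition~\ref{def:cf}). Examples are independent sequential actions under arbitrary budgets or deadlines, and simultaneous actions with submodular or subadditive outcome probabilities.

\medskip
\noindent{\bf Theorem} (Theorem~\ref{thm:cf}). For complement-free actions and every constant $m$, an FPTAS for the agent's problem yields an FPTAS for the optimal general contract.
\medskip

{\bf Proof sketch.} We cover the contracts by polynomially many polytopes. The best response may change exponentially often inside each one. However, on the polytope that we assign to an optimal contract, the agent's utility from the intended strategy is never much below its value at that contract. On this polytope it suffices to \emph{minimize the agent's utility}, which is a convex problem, and then move the contract slightly toward the reward vector.

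\paragraph{Arbitrary actions.}
Let $L$ be the encoding length of one strategy, and suppose that no strategy costs more than $\kappa$ times the optimal welfare. In general $\kappa$ is exponential in $L$.

\medskip
\noindent{\bf Theorem} (Theorems~\ref{thm:general} and~\ref{thm:query}). For every constant $m\ge3$, a $(1-\eps)$-approximate contract can be computed with $\kappa^{(m-3)/2}(L/\eps)^{O(m)}$ time and calls to an FPTAS for the agent's problem. For $m=3$ this is an FPTAS. For $m\ge 4$, every constant-factor approximation needs $\Omega(\kappa^{(m-3)/2})$ best-response queries.
\medskip

{\bf Proof sketch.} Three of the $m$ dimensions are cheap. One payment is small, because a free strategy can collect it. A second can be fixed by rescaling the contract about the reward vector. A third is saved because only the boundary of a convex sublevel set of the agent's utility matters. Approximating that boundary costs $\sqrt\kappa$ for each remaining dimension.

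\paragraph{Four outcomes.}
The obstruction is also computational, and it appears for a very simple sequential agent. A \emph{multi-stage action} is an acyclic Markov chain with a cost at each state. The agent's only decision is when to abandon it.

\medskip
\noindent{\bf Theorem} (Theorems~\ref{thm:stop} and~\ref{thm:super}). Fix $\eps>0$ and let $m=4$. It is NP-hard to approximate the optimal contract within a factor of $(1-\eps)N$ for one multi-stage action with $N$ states, and within a factor of $n^{1-\eps}$ for $n$ simultaneous actions with supermodular outcome probabilities and additive costs.
\medskip

The first bound is tight, including its leading constant, because linear contracts achieve a factor of $N$ (Appendix~\ref{app:linear}). The second reverses the picture familiar from two outcomes. There, supermodular instances are exactly solvable \cite{DDPP24,DFG24}, and submodular ones are not, even with demand queries \cite{DFGR26}. With four outcomes, the submodular instances still have an FPTAS with demand queries, and the supermodular ones do not.

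{\bf Proof idea.} Two payments suffice to encode a set of vertices of a graph, and the agent's own optimization decodes it. We then give the agent $\ell$ opportunities, each worth one unit of welfare. If the payments encode a large independent set, the principal extracts the full surplus of all $\ell$ at once. If there is no such set, her margins on them grow geometrically under every contract, and she extracts about one unit.

\paragraph{Scope.}
Our schemes are polynomial in the encoding length, and we do not claim strongly polynomial bounds. The hard instances have exponentially large $\kappa$; by Theorem~\ref{thm:general}, polynomially bounded $\kappa$ would admit an FPTAS. An exponential dependence on $m$ is unavoidable even for complement-free actions (Proposition~\ref{prop:largem}).

\subsection{Related Work}

\paragraph{Sequential contracts.}
The closest work is \cite{EFS}. Its algorithm for constant $m$ is exact and applies to unconstrained independent actions. Ours are approximate and do not depend on the form of the agent's optimal strategy. Hoefer, Schecker and Schewior \cite{HSS} let the payment depend on which action produced the outcome. Pashkovich, Skitsko and Xing \cite{PSX} study linear contracts for sequential search over matroids. Multi-stage projects that can be abandoned go back at least to Roberts and Weitzman \cite{RW81}.

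\paragraph{Reductions to the agent's problem.}
The FPTAS for linear contracts is due to D\"utting, Ezra, Feldman and Kesselheim \cite{DEFK21,DEFK25}. Recent extensions handle other cost functions, continuous actions and approximate best responses \cite{DFGR26,DLL26,KLW26}. All of them search over a single parameter. For general contracts, discretization gives additive guarantees \cite{Zhu23}. For constant $m$, exact algorithms are known when the agent's types and actions are listed explicitly \cite{GSW21,CMG21}.

\paragraph{Hardness with few parameters.}
Exact optimization over one parameter can be NP-hard although the follower's problem is easy. This is known for bilevel linear programs \cite{SC25} and for linear contracts over polymatroids \cite{KLW26}; the latter problem still has an FPTAS. Allman, Lo and McCormick \cite{ALM22} show that two monotone parameters can expose exponentially many minimum cuts, and the gadget in Section~\ref{sec:super} is of this kind. The gadget in Section~\ref{sec:stop} is a monotone, convex variant of the folding maps used for deep networks \cite{Tel16}.

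\paragraph{Borrowed tools.}
Moving a contract toward the reward vector to repair approximate incentives appears in \cite{DRT21,Zhu23}, and \cite{EFS} uses the same move to break ties. The comparison between welfare and linear contracts, and the use of geometrically growing actions, follow \cite{DRT19}. The nearest-point argument in Section~\ref{sec:general} is the one behind the polytope approximations of Dudley \cite{Dud74} and of Bronshteyn and Ivanov \cite{BI75}. Running the ellipsoid method with an approximate separation routine goes back to \cite{KK82}.

\section{Model and Preliminaries}

There are $m$ outcomes $0,\dots,m-1$, with rewards $r(j)\ge0$ and $r(0)=0$. The agent has a finite, possibly huge, set of \emph{strategies}. A strategy $\pi$ has an expected cost $c_\pi\ge0$ and induces a distribution $p_\pi\in\reals^m$ over the final outcome. Some strategy has cost zero. A contract is a vector $t\in\reals^m_{\ge0}$, and the two utilities are
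\[
u_A(t,\pi)=p_\pi\cdot t-c_\pi,\qquad u_P(t,\pi)=p_\pi\cdot(r-t).
\]
We write $x^+=\max(x,0)$ and $[n]=\{1,\dots,n\}$.

\paragraph{Best response.}
Let $U(t)=\max_\pi u_A(t,\pi)$. This function is convex and non-decreasing, and $U(0)=0$. A strategy is \emph{optimal} under $t$ if it attains $U(t)$. The \emph{best response} is an optimal strategy that is best for the principal, and $u_P(t)$ is her utility from it. Let $\OPT=\max_t u_P(t)\ge0$. The maximum exists, since it is the best value of finitely many bounded linear programs. The optimal welfare is $W=U(r)$, and every contract satisfies
\begin{equation}\label{eq:welfare}
U(t)+u_P(t)\le W.
\end{equation}

\paragraph{Linear contracts and approximation.}
A contract is \emph{linear} if $t=\alpha r$ for some $\alpha\in[0,1]$. It is \emph{$(1-\eps)$-approximate} if $u_P(t)\ge(1-\eps)\OPT$, and it is \emph{within a factor of $\rho\ge 1$} if $u_P(t)\ge\OPT/\rho$.

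\paragraph{Access to the agent.}
An algorithm receives $r$ and an integer $L$ such that, for every $\pi$, the numerators and denominators of $(r,p_\pi,c_\pi)$ have at most $L$ bits in total. It may call an \emph{agent oracle}. On input $(t,\eta)$, the oracle returns $(p_\pi,c_\pi)$ for a strategy with $u_A(t,\pi)\ge(1-\eta)U(t)$. We only use $1/\eta=O(L/\eps^2)$, so an FPTAS for the agent's problem that reports this pair can serve as the oracle.

\paragraph{Three models of actions.}
\begin{itemize}
\item \emph{Sequential actions} \cite{EFS}. Action $i\in[n]$ costs $c_i$ and reveals a random outcome $X_i$. The agent takes actions adaptively and then presents a revealed outcome, or outcome $0$. The $X_i$ may be independent or correlated.
\item \emph{Simultaneous actions} \cite{DEFK21}. The agent picks $S\subseteq[n]$ at cost $\sum_{i\in S}c_i$. Outcome $j\ne0$ occurs with probability $f_j(S)$, where $f_j(\emptyset)=0$.
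\item \emph{A multi-stage action.} There are states $1,\dots,N$, and the agent starts in state $N$. In each state he either quits with outcome $0$ or pays the state's cost. If he pays, he moves according to a given distribution to a lower-numbered state or to a final outcome.
\end{itemize}
Following \cite{EFS}, in these three models the agent may always present outcome $0$ in place of the outcome he obtained. We call this \emph{free disposal}. Our approximation schemes do not need it.

\subsection{The Agent's Value Function}

The principal's utility can be read off from $U$. For $\eps\in[0,1)$, let $t^\eps=(1-\eps)t+\eps r$.

\begin{lemma}\label{lem:tilt}
For every contract $t$ and every $\eps\in(0,1)$,
\[
u_P(t)\ \le\ \frac{U(t^\eps)-U(t)}{\eps}\ \le\ \frac{u_P(t^\eps)}{1-\eps}.
\]
The first inequality is an equality for all sufficiently small $\eps$.
\end{lemma}
\begin{proof}
Every strategy satisfies $u_A(t^\eps,\pi)=u_A(t,\pi)+\eps u_P(t,\pi)$ and $u_P(t^\eps,\pi)=(1-\eps)u_P(t,\pi)$. The best response to $t$ gives the first inequality, and the best response to $t^\eps$ gives the second. For small $\eps$, every strategy that is optimal under $t^\eps$ is optimal under $t$, which gives the equality.
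\end{proof}

\begin{lemma}\label{lem:scale}
Let $T=4^L$. Some optimal contract lies in $[0,T]^m$. If $W>0$, then $2^{-L}\le W\le 6L\cdot\OPT$.
\end{lemma}
\begin{proof}
Let $\pi$ be the best response to an optimal contract $t$. Setting $t(j)=0$ whenever $p_\pi(j)=0$ keeps $\pi$ optimal and does not change its payment. For the other outcomes, $p_\pi(j)\ge2^{-L}$ and $p_\pi\cdot t\le p_\pi\cdot r\le2^L$, so $t(j)\le T$.

The number $W$ has denominator at most $2^L$, so $W>0$ implies $W\ge2^{-L}$. Let $t_i=(1-2^{-i})r$. Lemma~\ref{lem:tilt} with $\eps=1/2$ gives $U(t_{i+1})-U(t_i)\le u_P(t_{i+1})\le\OPT$, and hence $U(t_i)\le i\cdot\OPT$. For $i=2L+1$ we have $W-U(t_i)\le2^{-i}2^L\le W/2$. Thus $W\le(4L+2)\OPT$.
\end{proof}

\section{Approximation Schemes}

Section~\ref{sec:search} shows that it is enough to find a contract that keeps the agent's utility low while still paying well for the right strategy. Sections~\ref{sec:cf} and~\ref{sec:general} find such a contract for complement-free and for arbitrary actions. We prove guarantees of the form $1-O(\eps)$, and the theorems follow by rescaling $\eps$.

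\subsection{Finding and Selecting Candidates}\label{sec:search}

Assume that $1/\eps\ge10$ is an integer. One oracle call at $(r,1/2)$ gives a number $\Wb$ with $W\le\Wb\le2W$. If $\Wb=0$, the zero contract is optimal. Otherwise put
\[
\delta=\frac{\eps^2\Wb}{12L}\le\eps^2\OPT,\qquad \eta=\frac{\delta}{2\Wb}.
\]
Let $\widetilde U(t)$ be the agent's utility from the strategy returned on input $(t,\eta)$. A \emph{level} is a multiple of $\delta$ in $[0,\Wb]$. There are $O(L/\eps^2)$ levels, and $\Wb$ is one of them.

\begin{lemma}\label{lem:search}
Let $u$ be a level. Let $Q$ be a polytope of contracts that is defined by inequalities of polynomial encoding length and has a polynomial-time separation routine. There is a polynomial-time procedure $\Search(Q,u)$ that either fails or returns $t\in Q$ with $U(t)\le u+\delta$. It fails only if no $t\in Q$ has $U(t)\le u$.
\end{lemma}
\begin{proof}
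Given a separation oracle for a rational polyhedron and a bound on the encoding length of its inequalities, the ellipsoid method finds a point in it or declares it empty in oracle-polynomial time \cite[Section~6.4]{GLS88}. Run this method on $K=\{t\in Q:U(t)\le u\}$.

Separate a queried point $t\notin Q$ using the routine for $Q$. If $t\in Q$ and $\widetilde U(t)>u$, the returned strategy $\pi$ supplies the inequality $p_\pi\cdot t-c_\pi\le u$, which is violated at the queried point and valid for $K$. If $t\in Q$ and $\widetilde U(t)\le u$, stop and return $t$; here $U(t)\le u/(1-\eta)\le u+\delta$. If we never stop in this way, all our answers are correct for $K$. The method then returns a point of $K$ or correctly declares $K$ empty.
\end{proof}

A \emph{candidate} is a pair $(t,u)$ of a contract and a level with $U(t)\le u+\delta$. Let $t^\star$ be a contract with $u_P(t^\star)\ge0$ and best response $\pi^\star$. Let $u^\star$ be $U(t^\star)$ rounded up to a level, which exists by \eqref{eq:welfare}. A candidate $(t,u)$ \emph{matches} $t^\star$ if
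\[
u=u^\star\qquad\text{and}\qquad p_{\pi^\star}\cdot t\ge p_{\pi^\star}\cdot t^\star-3\delta .
\]

\begin{lemma}\label{lem:select}
Given a list of candidates, one of which matches $t^\star$, we can find a contract with principal's utility at least $(1-\eps)(u_P(t^\star)-6\eps\OPT)$. This takes one oracle call per candidate and no knowledge of $t^\star$.
\end{lemma}
\begin{proof}
Give $(t,u)$ the score $\widetilde U(t^\eps)-u-\delta$, and output $t^\eps$ for a candidate of highest score. The score is at most $U(t^\eps)-U(t)$. By Lemma~\ref{lem:tilt}, $u_P(t^\eps)$ is therefore at least $(1-\eps)/\eps$ times the score.

A matching candidate satisfies
\[
\begin{split}
U(t^\eps)&\ge(1-\eps)u_A(t,\pi^\star)+\eps u_A(r,\pi^\star)\\
&\ge(1-\eps)(U(t^\star)-3\delta)+\eps(U(t^\star)+u_P(t^\star))\ \ge\ U(t^\star)+\eps u_P(t^\star)-3\delta.
\end{split}
\]
By convexity $U(t^\eps)\le2\Wb$, so $\widetilde U(t^\eps)\ge U(t^\eps)-\delta$. Also $u\le U(t^\star)+\delta$. Its score is thus at least $\eps u_P(t^\star)-6\delta\ge\eps(u_P(t^\star)-6\eps\OPT)$.
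\end{proof}

\subsection{Complement-Free Actions}\label{sec:cf}

The \emph{null strategy} has cost zero and always yields outcome $0$.

\begin{definition}\label{def:cf}
An instance is \emph{complement-free} if its strategies include the null strategy and $n$ explicitly given \emph{basic strategies} $(p_i,c_i)$, and for every strategy $\pi$ there is $x\in[0,1]^n$ with
\[
c_\pi\ge\sum_i x_ic_i\qquad\text{and}\qquad p_\pi(j)\le\sum_i x_ip_i(j)\quad\text{for all } j\neq0 .
\]
\end{definition}

\begin{observation}\label{obs:cf}
Let basic strategy $i$ take action $i$ alone and present its outcome. The following are complement-free:
\begin{enumerate}
\item independent sequential actions;
\item correlated actions, if the set of actions must be chosen in advance;
\item simultaneous actions in which every $f_j$ is subadditive.
\end{enumerate}
They remain so under any restriction that keeps the null and basic strategies available.
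\end{observation}
\begin{proof}
Let $x_i$ be the probability that $\pi$ takes action $i$, so that $c_\pi=\sum_ix_ic_i$. In the first two cases, the decision to take $i$ is independent of $X_i$. Hence $p_\pi(j)\le\sum_i\Pr[i\text{ is taken and }X_i=j]=\sum_ix_ip_i(j)$ for $j\ne 0$. The third case is immediate.
\end{proof}

\begin{theorem}\label{thm:cf}
For complement-free instances and constant $m$, a $(1-\eps)$-approximate contract can be computed with $(nL/\eps)^{O(m)}$ time and oracle calls.
\end{theorem}
\begin{proof}
Let $t^\star\in[0,T]^m$ be an optimal contract, with best response $\pi^\star$. Let $\mathcal F$ consist of the $n+m$ affine functions
\[
\Wb-t(0),\qquad\quad \Wb+c_i-\sum_{j\ne0}p_i(j)t(j)\quad(i\in[n]),\qquad\quad t(j)\quad(j\ne0).
\]
They are at most $3T$ on $[0,T]^m$. They are non-negative at $t^\star$, because the null and basic strategies give the agent at most $U(t^\star)\le\Wb$.

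Let $x$ be the vector that Definition~\ref{def:cf} provides for $\pi^\star$. Give the three kinds of functions the coefficients
\[
\mu_f=p_{\pi^\star}(0),\qquad \mu_f=x_i,\qquad \mu_f=\sum_ix_ip_i(j)-p_{\pi^\star}(j),
\]
respectively. These are non-negative and sum to at most $2n+1$. Expanding shows that, for every $t$,
\begin{equation}\label{eq:slack}
u_A(t,\pi^\star)=C-\sum_{f\in\mathcal F}\mu_ff(t),\qquad
C=\Big(p_{\pi^\star}(0)+\sum_ix_i\Big)\Wb-\Big(c_{\pi^\star}-\sum_ix_ic_i\Big).
\end{equation}
Since $C\le(n+1)\Wb$ and $u_A(t^\star,\pi^\star)\ge0$, we get
\begin{equation}\label{eq:small}
\sum_{f}\mu_ff(t^\star)\le(n+1)\Wb .
\end{equation}
This bound is in terms of the welfare, even when payments and costs are far larger. It therefore suffices to know each $f(t^\star)$ to inverse-polynomial relative accuracy.

Put $g_0=\delta/(2n+1)$ and $\xi=\delta/((n+1)\Wb)$. Let $\mathcal G$ consist of the numbers $g_0(1+\xi)^l$ for $l=0,1,\dots$, up to the first that exceeds $3T$. Its size is polynomial in $n$, $L$ and $1/\eps$. For $v\le3T$, let $\lceil v\rceil_{\mathcal G}$ be the least element of $\mathcal G$ that is at least $v$. For $z\in[0,T]^m$, let
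\[
Q(z)=\{t\in[0,T]^m:\ f(t)\le\lceil f(z)\rceil_{\mathcal G}\text{ for all }f\in\mathcal F\}.
\]
Consider the arrangement of the hyperplanes $\{f=g\}$, for $f\in\mathcal F$ non-constant and $g\in\mathcal G$, together with those bounding $[0,T]^m$. The polytope $Q(z)$ depends only on the relatively open face that contains $z$. An arrangement of $M$ hyperplanes in $\reals^m$ has $O(M^m)$ faces, which can be listed with $M^{O(m)}$ arithmetic operations \cite{EOS86}. The algorithm runs $\Search(Q,u)$ for each resulting polytope $Q$ and each level $u$.

Since $t^\star\in Q(t^\star)$, the call $\Search(Q(t^\star),u^\star)$ returns some $t$. It satisfies $f(t)\le(1+\xi)f(t^\star)+g_0$ for all $f$. By \eqref{eq:slack} and \eqref{eq:small},
\[
u_A(t,\pi^\star)\ge u_A(t^\star,\pi^\star)-\xi(n+1)\Wb-(2n+1)g_0=u_A(t^\star,\pi^\star)-2\delta .
\]
So $(t,u^\star)$ matches $t^\star$, and Lemma~\ref{lem:select} yields utility at least $(1-7\eps)\OPT$.
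\end{proof}

\subsection{Arbitrary Actions}\label{sec:general}

\begin{theorem}\label{thm:general}
Let $m\ge3$ be constant, and suppose we are given $\kappa\ge1$ with $c_\pi\le\kappa W$ for all $\pi$. A $(1-\eps)$-approximate contract can be computed with $\kappa^{(m-3)/2}(L/\eps)^{O(m)}$ time and oracle calls. For $m\le3$, there is an FPTAS on all instances.
\end{theorem}
\begin{proof}
If $W>0$, then $\kappa=4^L$ is always valid. So we may assume $\kappa\le4^L$, and the last sentence follows from the first claim (add unused outcomes if $m<3$). The algorithm tries all values of the quantities guessed below and passes every candidate found to Lemma~\ref{lem:select}.

\paragraph{Step 1: fixing two payments.}
Guess an outcome $j_0$ that has probability at least $1/m$ under a zero-cost strategy, and let $j_1$ be any other outcome. Let $Y$ be the set of numbers $\delta(1-\eps)^{-l}\le T$ with $l=0,1,\dots$. Let $t^\circ\in[0,T]^m$ be an optimal contract and put $y=|t^\circ(j_1)-r(j_1)|$.

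If $y\ge\delta$, choose $\theta\in[0,\eps)$ with $(1-\theta)y\in Y$, and set $t^\star=(t^\circ)^\theta$. If $y<\delta$, set $t^\star=t^\circ$. By Lemma~\ref{lem:tilt}, $u_P(t^\star)\ge(1-\eps)\OPT$. Hence $U(t^\star)\le\Wb$, and so $t^\star(j_0)\le m\Wb$. Let $\pi^\star$ be the best response to $t^\star$, and guess the level $u^\star$.

Obtain $\hat t$ from $t^\star$ by rounding the payment for $j_0$ down to a multiple of $\delta$ and, if $y<\delta$, lowering the payment for $j_1$ to $(r(j_1)-\delta)^+$. No payment rises, and none falls by more than $2\delta$. Therefore
\begin{equation}\label{eq:hat}
U(\hat t)\le u^\star\qquad\text{and}\qquad p_{\pi^\star}\cdot\hat t\ge p_{\pi^\star}\cdot t^\star-2\delta .
\end{equation}
There are $O(mL/\eps^2)$ possible values of $\hat t(j_0)$, and at most $2|Y|=\mathrm{poly}(L/\eps)$ possible values of $\hat t(j_1)$. Guess both.

\paragraph{Step 2: normalizing the other payments.}
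There are $d=m-2$ other outcomes. For each such $j$, guess the least $T_j\in\{\delta,2\delta,4\delta,\dots\}$ with $T_j\ge\hat t(j)$. Then $T_j\le2\hat t(j)+\delta$. Identify $x\in[0,1]^d$ with the contract that pays $T_jx_j$ on these outcomes and agrees with $\hat t$ on $j_0$ and $j_1$. Let $\hat x$ be the point that corresponds to $\hat t$.

The expected payment for $\pi^\star$ is a constant plus $a\cdot x$, where $a_j=p_{\pi^\star}(j)T_j$. The algorithm does not know $a$, but its Euclidean norm satisfies
\begin{equation}\label{eq:norm}
\|a\|\le\sum_ja_j\le2\,p_{\pi^\star}\cdot t^\star+\delta=2(U(t^\star)+c_{\pi^\star})+\delta\le5\kappa\Wb .
\end{equation}

\paragraph{Step 3: nearest points.}
Let $h=1/\big\lceil(5d\kappa\Wb/\delta)^{1/2}\big\rceil$. For each point $w\in h\mathbb Z^d$ on the boundary of the cube $[-1,2]^d$, define
\[
D_w(x)=\max_{g\in h\mathbb Z^d\cap[0,1]^d}\big(\|x-w\|^2-\|x-g\|^2\big).
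\]
Each term is affine in $x$, and the maximum is attained at the grid point nearest to $x$. So $Q_{w,\rho}=\{x\in[0,1]^d:D_w(x)\le\rho\}$ is a polytope with an efficient separation routine. On $[0,1]^d$,
\[
\|x-w\|^2-dh^2/4\le D_w(x)\le\|x-w\|^2\le4d .
\]
The call $\Search(Q_{w,\rho},u^\star)$ fails for $\rho=-d$. If the guesses are right, it succeeds for $\rho=4d$, by \eqref{eq:hat}; if it fails there, discard the guesses. Bisect over the multiples of $h^2$, keeping a failing lower end and a succeeding upper end. This yields a value $\rho$ at which the call returns a point $x_w$, while the call at $\rho-h^2$ failed. Record the candidate $(x_w,u^\star)$. The failure implies $D_w(\hat x)>\rho-h^2$, and so
\begin{equation}\label{eq:near}
\|x_w-w\|^2-\|\hat x-w\|^2\le(d/4+1)h^2 .
\end{equation}

\paragraph{Step 4: some candidate matches $t^\star$.}
If $a=0$, every recorded candidate does. Otherwise let $\nu=a/\|a\|$. The ray from $\hat x$ in direction $\nu$ meets the boundary of $[-1,2]^d$ at a distance $\mu\ge1$. Rounding the meeting point gives a boundary grid point $w=\hat x+\mu\nu+e$ with $\|e\|^2\le dh^2/4$. Put $\Delta=x_w-\hat x$. The left side of \eqref{eq:near} equals
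\[
\|\Delta-e\|^2-\|e\|^2-2\mu\,\nu\cdot\Delta .
\]
Hence $2\mu\,\nu\cdot\Delta\ge-(d/2+1)h^2$, and so $\nu\cdot\Delta\ge-dh^2$. By \eqref{eq:norm} and the choice of $h$, we get $a\cdot\Delta\ge-\delta$. Together with \eqref{eq:hat}, this shows that $(x_w,u^\star)$ matches $t^\star$. Lemma~\ref{lem:select} yields utility at least $(1-8\eps)\OPT$.

There are $(L/\eps)^{O(m)}$ guesses. For each one there are at most $2d(3/h+1)^{d-1}$ points $w$, where $1/h=O(\sqrt{\kappa L}/\eps)$ and $d-1=m-3$. Each bisection makes $O(\log(1/h))=O(L+\log(1/\eps))$ calls to $\Search$. This gives the stated bound.
\end{proof}

The two theorems give unconditional algorithms whenever the agent's problem is tractable.

\begin{corollary}
The optimal general contract has an FPTAS in each of the following settings.
\begin{enumerate}
\item Any constant $m$, with independent sequential actions that arrive in a fixed order and may be skipped, and a cap on the number taken.
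\item Any constant $m$, with simultaneous actions, additive $f_j$, and a matching or knapsack constraint.
\item Three outcomes, with an agent who controls an acyclic Markov decision process, or with simultaneous actions and supermodular $f_j$.
\end{enumerate}
\end{corollary}
\begin{proof}
Implement the oracle by backward induction, maximum-weight matching, the knapsack FPTAS, or submodular minimization. For simultaneous actions, free disposal means that the agent maximizes $t(0)+\sum_{j\ne0}(t(j)-t(0))^+f_j(S)-\sum_{i\in S}c_i$. Apply Observation~\ref{obs:cf} and Theorem~\ref{thm:cf} to the first two settings, and Theorem~\ref{thm:general} to the third.
\end{proof}

\section{Hardness with Four Outcomes}

Both reductions start from \textsc{Independent Set}. We are given a graph $([q],E)$ and $k\in[q]$, and we must decide whether some $k$ vertices are independent. We may assume that $q$ is large. Section~\ref{sec:gap} presents the argument common to both reductions.

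\subsection{Four Outcomes: Preliminaries}\label{sec:gap}

Call a contract \emph{normalized} if $t(0)=0$.

\begin{observation}\label{obs:normal}
Under free disposal, the normalized contract $t'(j)=(t(j)-t(0))^+$ satisfies $u_P(t')\ge u_P(t)$.
\end{observation}
\begin{proof}
Under $t$, the agent can collect $t'(j)+t(0)$ on obtaining outcome $j$, so $U(t')\le U(t)-t(0)$. The best response to $t$ never presents an outcome that pays less than $t(0)$. Under $t'$ it is therefore paid exactly $t(0)$ less, and it remains optimal.
\end{proof}

For an integer $\ell\ge2$, put $\beta_i=\ell^i-1$. For a contract $t$, write $s=r(3)-t(3)$.

\begin{lemma}\label{lem:gap}
Suppose that from $([q],E,k)$ we can build in polynomial time a four-outcome instance with free disposal, a number $\lambda>0$, and polynomial-time computable functions $G,H$ on normalized contracts, with the following properties.
\begin{enumerate}
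\item[(P1)] If $s\le0$, then $u_P(t)\le0$. If $s>0$, then $G(t^\eps)=(1-\eps)G(t)$ and $H(t^\eps)=(1-\eps)H(t)$ for all $\eps\in[0,1)$, and
\begin{equation}\label{eq:form}
U(t)=\lambda\sum_{i=1}^\ell\big(1+G(t)+\beta_iH(t)\big)^+ .
\end{equation}
\item[(P2)] If there is no independent set of size $k$, then $H(t)\le G(t)$ whenever $s>0$.
\item[(P3)] If there is one, then some $t$ with $s>0$ has $H(t)=0$ and $G(t)\le-1$.
\end{enumerate}
Then it is NP-hard to approximate the optimal contract of these instances within any factor less than $\ell-1$.
\end{lemma}
\begin{proof}
Let $t$ be normalized with $s>0$, and put $g_i=-G(t)-\beta_iH(t)$. Then $U(t^\eps)=\lambda\sum_i(1-g_i+\eps g_i)^+$. Letting $\eps\to0$ in Lemma~\ref{lem:tilt} gives
\[
u_P(t)=\lambda\sum_{i:\ g_i\le1}g_i .
\]
We have $g_{i+1}-\ell g_i=(\ell-1)(G(t)-H(t))$. If $H(t)\le G(t)$, the positive $g_i$ thus grow by a factor of at least $\ell$ at each step, and $u_P(t)\le\lambda\ell/(\ell-1)$.

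If there is an independent set of size $k$, move the contract in (P3) toward $r$ until $G=-1$. Then every $g_i$ equals $1$, so $\OPT\ge\lambda\ell$. A contract within a factor less than $\ell-1$ has utility greater than $\lambda\ell/(\ell-1)$. After normalization by Observation~\ref{obs:normal}, it must have $s>0$ and $H(t)>G(t)$. If there is no such set, then by (P2) no contract passes this test.
\end{proof}

\subsection{A Single Multi-Stage Action}\label{sec:stop}

\begin{theorem}\label{thm:stop}
For every fixed $\eps>0$, it is NP-hard to approximate the optimal contract for one multi-stage action with $N$ states within a factor of $(1-\eps)N$. This holds with four outcomes and rewards $(0,1,2,4)$, and also if contracts are required to be monotone in the reward.
\end{theorem}

We first describe a class of functions that can serve as $U$. A \emph{circuit} is a sequence $v_1,\dots,v_N$ of functions of a normalized contract, called \emph{units}, of the form
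\[
v_i=\Big(\sum_{j\ne0}w_{ij}\,t(j)+\sum_{l<i}w'_{il}\,v_l-\theta_i\Big)^+,\qquad w_{ij},\,w'_{il},\,\theta_i\ge0 .
\]

\begin{lemma}\label{lem:circuit}
Given a circuit with $N$ units, we can construct in polynomial time a multi-stage action with $N$ states and a number $\lambda>0$ such that $U(t)=\lambda v_N(t)$ for all normalized $t$.
\end{lemma}
\begin{proof}
Let $D\ge1$ be an integer that bounds the sum of the weights of every unit. State $i$ costs $\theta_iD^{-i}$. It leads to outcome $j\ne0$ with probability $w_{ij}D^{-i}$, to state $l<i$ with probability $w'_{il}D^{l-i}$, and otherwise to outcome $0$. By induction on $i$, the agent's optimal utility from state $i$ is $D^{-i}v_i(t)$. Take $\lambda=D^{-N}$.
\end{proof}

Next we decode $q$ bits from two payments. Let $r=(0,1,2,4)$, so that $s=4-t(3)$, and let $K=9q$. Define $a_1=(t(1)-1)^+$ and $b_1=(t(2)-2)^+$, and for $1\le i<q$,
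\begin{align*}
a_{i+1}&=\big(Ka_i-(K-1)s\big)^++\big(Kb_i-(K-1)s\big)^+,\\
b_{i+1}&=K\big(2a_i+b_i-2s\big)^++K\big(a_i+2b_i-2s\big)^+ .
\end{align*}

\begin{lemma}\label{lem:decode}
Let $s=1$. For every $I\subseteq[q]$ there is $(a_1,b_1)\in[0,1]^2$ such that $a_i\in[1-1/K,1]$ for $i\in I$ and $a_i\in[0,3/K]$ for $i\notin I$.
\end{lemma}
\begin{proof}
Given $(a',b')\in[0,1]^2$, let
\[
a=1-\frac{1-a'}{K}\in[1-1/K,\,1],\qquad b=\frac{b'+2(1-a')}{K}\in[0,\,3/K].
\]
Then $Ka-(K-1)=a'$ and $K(2a+b-2)=b'$, while $Kb-(K-1)$ and $a+2b-2$ are negative. So the recurrence maps $(a,b)$ to $(a',b')$. It is symmetric in its two arguments, so it also maps $(b,a)$ to $(a',b')$.

Set $(a_q,b_q)=(1,0)$ if $q\in I$, and $(a_q,b_q)=(0,1)$ otherwise. For $i=q-1,\dots,1$, let $(a_i,b_i)$ be the first of these two preimages of $(a_{i+1},b_{i+1})$ if $i\in I$, and the second otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
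Define
\[
e_i=(3a_i-2s)^+,\qquad F=\sum_{\{i,j\}\in E}(3a_i+3a_j-4s)^++\sum_{i=1}^q(3a_i-3s)^+,
\]
\[
G=2F-s,\qquad H=2\sum_{i=1}^qe_i-(2k-1)s .
\]
Let $\ell=q^3$. In every expression $(\cdot)^+$ above, $s=4-t(3)$ has a non-positive coefficient and earlier units have non-negative ones. Each such expression is therefore a unit. So is $(1+G+\beta_iH)^+$, whose constant term $1-4(1+\beta_i(2k-1))$ is negative. One more unit adds up these $\ell$ terms. Lemma~\ref{lem:circuit} now gives a multi-stage action with $N=\ell+O(q^2)$ states for which \eqref{eq:form} holds at every normalized contract. We check the conditions of Lemma~\ref{lem:gap}.

\emph{(P1).} Passing from $t$ to $t^\eps$ multiplies $t(1)-1$, $t(2)-2$ and $s$ by $1-\eps$, and hence does the same to $G$ and $H$. If $s\le0$, then $G,H\ge0$. In that case $U(t^\eps)\le U(t)$, and $u_P(t)\le0$ by Lemma~\ref{lem:tilt}.

\emph{(P2).} Let $s>0$ and $P=\{i:e_i>0\}$. An edge $\{i,j\}$ inside $P$ contributes exactly $e_i+e_j$ to the first sum in $F$. The vertices of $P$ with no neighbor in $P$ form an independent set, so there are at most $k-1$ of them. Each of them has $e_i\le s+(3a_i-3s)^+$. Therefore $\sum_ie_i\le F+(k-1)s$, which says that $H\le G$.

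\emph{(P3).} Let $I$ be an independent set of size $k$. Take $(a_1,b_1)$ from Lemma~\ref{lem:decode}, and consider the contracts
\[
t_\tau=(0,\ 1+\tau a_1,\ 2+\tau b_1,\ 3),\qquad \tau\in[0,1],
\]
all of which have $s=1$. At $\tau=1$, every vertex has $a_i\le1$, and every edge has $3a_i+3a_j\le3+9/K\le4$. So $F(t_1)=0$. Since $F$ is non-negative and non-decreasing in the payments, $F(t_\tau)=0$ and $G(t_\tau)=-1$ for all $\tau$. Moreover,
\[
H(t_1)\ge2k(1-3/K)-(2k-1)>0\qquad\text{and}\qquad H(t_0)=-(2k-1)<0 .
\]
By continuity, $H(t_\tau)=0$ for some $\tau$.

For large $q$ we have $(1-\eps)N<\ell-1$, so Lemma~\ref{lem:gap} gives the hardness. The contract $t_\tau$ that attains utility $\lambda\ell$ is monotone, so the same proof applies to monotone contracts.
\end{proof}

\subsection{Supermodular Actions}\label{sec:super}

\begin{theorem}\label{thm:super}
For every fixed $\eps>0$, it is NP-hard to approximate the optimal contract for $n$ simultaneous actions and four outcomes within a factor of $n^{1-\eps}$. This holds when each $f_j$ is an explicit polynomial of degree at most three in the indicators of the actions, with non-negative coefficients. In particular, each $f_j$ is monotone and supermodular.
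\end{theorem}
\begin{proof}
Let $r=(0,0,0,2)$, and write $a=t(1)$, $b=t(2)$ and $s=2-t(3)$. For $i\in[q]$ let
\[
d_i=\frac{4^{-i}}{\sum_{j=1}^q4^{-j}},\qquad \theta_i=\sum_{j<i}d_j+\frac{d_i}2,\qquad w_i=\frac6{d_i}\Big(q^2+2+6\sum_{j>i}w_j\Big).
\]
Note that $\sum_id_i=1$ and $\sum_{j>i}d_j\le d_i/3$. Put $w=\sum_iw_i$ and $\Gamma=4w(4w+2q)$. All these numbers have polynomial encoding length. For $x,y\in\{0,1\}^q$ define
\begin{align*}
\Phi(x,y)&=\sum_{i=1}^qw_i\Big[x_i\Big(a+(a+b)\sum_{j<i}d_jy_j-\theta_is\Big)+y_i\Big(b+(a+b)\sum_{j<i}d_jx_j-\theta_is\Big)\Big],\\
G_{x,y}&=\Phi(x,y)+(a+b)\Big(2\sum_{\{i,j\}\in E}x_ix_j-1\Big)+\Gamma(a+b-s),\\
H_{x,y}&=\Phi(x,y)+(a+b)\Big(2\sum_{i=1}^qx_i-2k+1\Big)+\Gamma(a+b-s).
\end{align*}
Let $G(t)=\max_{x,y}G_{x,y}$ and $H(t)=\max_{x,y}H_{x,y}$. Since $a,b\ge0$, both are maxima of supermodular functions, and so they are computable in polynomial time \cite{GLS88}.

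\paragraph{The instance.}
There are $\ell$ disjoint blocks of $4q+1$ actions each. Block $i$ has a \emph{gate} action, with indicator $\gamma$, and $4q$ further actions, with indicators $z=(x,y,x',y')$. Collect terms to write
\[
G_{x,y}+\beta_iH_{x',y'}=a\,A_i(z)+b\,B_i(z)-s\,(\Gamma_i+C_i(z)),\qquad \Gamma_i=(1+\beta_i)\Gamma .
\]
Since $\Gamma\ge2k$, the quadratic polynomials $A_i$ and $B_i$ have non-negative coefficients. The function $C_i$ is linear, with non-negative coefficients and no constant term. Block $i$ adds
\[
\lambda\gamma A_i(z),\qquad\lambda\gamma B_i(z),\qquad\lambda(\gamma\Gamma_i+C_i(z))
\]
to $f_1,f_2,f_3$, respectively. Its cost is the additive function $\lambda((2\Gamma_i-1)\gamma+2C_i(z))$. Choose $\lambda>0$ so that $f_1+f_2+f_3=1/2$ when all actions are taken.

\emph{(P1).} If $s\le0$, then $t\ge r$ and $u_P(t)\le0$. Let $s>0$. Block $i$ contributes
\[
\lambda\big[\gamma\,(1+aA_i(z)+bB_i(z)-s\Gamma_i)-sC_i(z)\big]
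\]
to the agent's utility. Its maximum over $z$ is $0$ when $\gamma=0$, and $\lambda(1+G(t)+\beta_iH(t))$ when $\gamma=1$. This proves \eqref{eq:form}. Passing to $t^\eps$ multiplies $a,b,s$, and hence $G$ and $H$, by $1-\eps$.

\emph{(P2).} Deleting one endpoint of each edge inside the support of $x$ leaves an independent set. So $\sum_ix_i-\sum_{\{i,j\}\in E}x_ix_j\le k-1$, and $H_{x,y}\le G_{x,y}$ for all $x,y$.

\emph{(P3).} Let $x^\star$ be the indicator of an independent set of size $k$, and let $y^\star_i=1-x^\star_i$. Set $a=\sum_jd_jx^\star_j$ and $b=\sum_jd_jy^\star_j=1-a$.

First let $s=1$. Then the $i$th summand of $\Phi$ always lies in $[-2w_i,4w_i]$. Suppose that $(x,y)$ first differs from $(x^\star,y^\star)$ at index $i$. The earlier summands agree, and in the $i$th summand the factor multiplying $w_ix_i$ is
\[
a+\sum_{j<i}d_jy_j^\star-\theta_i=\sum_{j\ge i}d_jx^\star_j-\frac{d_i}2 .
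\]
This is at least $d_i/2$ if $x_i^\star=1$, and at most $-d_i/6$ if $x_i^\star=0$. The same holds for $y_i$. Hence
\[
\Phi(x^\star,y^\star)-\Phi(x,y)\ge\frac{w_id_i}6-6\sum_{j>i}w_j=q^2+2 .
\]

Now let $s$ range over $[1,1+1/(4w)]\subseteq(0,2]$. Each value of $\Phi$ decreases by at most $1/2$, and $2|E|\le q^2$. So $G(t)=G_{x^\star,y^\star}$ throughout this interval, and
\[
H(t)\ge H_{x^\star,y^\star}=G(t)+2 .
\]
At $s=1$ we have $H(t)\ge\Phi(x^\star,y^\star)+1\ge\Phi(0,0)+1>0$. At the other end, $H(t)\le4w+2q-1-\Gamma/(4w)<0$. So $H(t)=0$ for some $s$ in between, and there $G(t)\le-2$.

Take $\ell=q^{\lceil2/\eps\rceil}$. Then $n=\ell(4q+1)$ satisfies $n^{1-\eps}\le\ell(4q+1)/q^2<\ell-1$ for large $q$, and Lemma~\ref{lem:gap} applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:super} also holds without free disposal. Let $t'=(t-t(0))^+$. Outcome $0$ always has probability at least $1/2$, so $U(t)\ge U(t')+t(0)/2$. Also $U(t^{1/2})\le U((t')^{1/2})+t(0)/2$. Lemma~\ref{lem:tilt} then gives $u_P(t)\le2u_P((t')^{1/2})$. Normalizing thus loses at most a factor of two, which our choice of $\ell$ absorbs.
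\end{remark}

\appendix

\section{Linear vs.\ General Contracts for a Multi-Stage Action}\label{app:linear}

The critical-value argument of \cite{DRT19} shows that the factor in Theorem~\ref{thm:stop} is tight.

\begin{proposition}
For a multi-stage action with $N$ states, the optimal linear contract can be computed in polynomial time, and it gives the principal at least $W/N\ge\OPT/N$.
\end{proposition}
\begin{proof}
Under the contract $\alpha r$ with $\alpha>0$, the agent behaves as if he were paid $r$ and all costs were divided by $\alpha$. In that rescaled problem, the value of continuing from any state is non-decreasing in $\alpha$. So the set $C(\alpha)$ of states where this value is positive grows with $\alpha$, and it takes at most $N$ non-empty values. Continuing exactly on $C(\alpha)$ is optimal. Hence the convex piecewise linear function $\alpha\mapsto U(\alpha r)$ has at most $N$ pieces of positive slope on $[0,1]$.

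On a piece $[\alpha,\alpha']$ of slope $R$, Lemma~\ref{lem:tilt} gives $u_P(\alpha r)=(1-\alpha)R\ge U(\alpha'r)-U(\alpha r)$. These increments sum to $W$, so one of them is at least $W/N$. On each piece the left endpoint is best for the principal. The pieces can be listed with $O(N)$ best-response computations \cite{DDPP24,DFG24}, each by backward induction.
\end{proof}

\section{Query Lower Bounds}\label{app:query}

In this appendix the oracle returns an exact best response, and algorithms may be randomized.

\begin{theorem}\label{thm:query}
Fix $m\ge4$ and put $d=m-3$. For all integers $M,X\ge2$ there is a family of instances, with $L=O(X+\log M)$ and costs at most $2^{X+1}dM^2\cdot W$, such that the following holds. An algorithm that, on every instance in the family, finds a contract with $u_P(t)>(2/X)\OPT$ with probability at least $1/2$ makes at least $M^d/2-1$ queries in the worst case.
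\end{theorem}

Taking $X$ constant and $M=\Theta(\sqrt\kappa)$ shows that every constant-factor approximation needs $\Omega(\kappa^{(m-3)/2})$ queries. Taking $M=2^X$ shows that a factor of $o(L)$ needs $2^{\Omega(L)}$ queries. By the proof of Lemma~\ref{lem:scale}, linear contracts achieve a factor of $6L$.

\begin{proof}
Outcome $m-1$ has reward $1$, and all other outcomes have reward $0$. Let $\Theta=\{1/M,2/M,\dots,1\}^d$. For $\theta\in\Theta$ and $i\in[X]$ put
\[
v_\theta=(2\theta,\ d-\|\theta\|^2)\in\reals^{d+1}_{\ge0},\qquad b_i=2^{i+1}dM^2,\qquad\lambda=\frac1{(3d+1)b_X}.
\]

\paragraph{The base instance.}
It has the null strategy and one strategy for each pair $(\theta,i)$. This strategy costs $\lambda(b_i-i)$. It yields outcome $j\in[d+1]$ with probability $\lambda b_iv_\theta(j)$, outcome $m-1$ with probability $\lambda b_i$, and otherwise outcome $0$. With
\[
y_\theta(t)=1-\big(t(m-1)-t(0)\big)-\sum_{j=1}^{d+1}v_\theta(j)\big(t(j)-t(0)\big),
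\]
it gives the agent $t(0)+\lambda(i-b_iy_\theta(t))$ and the principal $\lambda b_iy_\theta(t)-t(0)$. If $(\theta,i)$ is optimal, then comparing it with $(\theta,i-1)$, or with the null strategy when $i=1$, gives $b_iy_\theta(t)\le2$. So $u_P(t)\le2\lambda$ for every contract.

\paragraph{The hidden instances.}
Obtain $I_\theta$ by deleting the strategies $(\theta,i)$ with $i<X$. It has $W=\lambda X$ and costs at most $\lambda b_X$. Consider the contract that pays
\[
\Big(1-\frac X{b_X}\Big)\frac{(\theta,1)}{d+\|\theta\|^2}
\]
on outcomes $1,\dots,d+1$, and nothing otherwise. Since $v_{\theta'}\cdot(\theta,1)=d+\|\theta\|^2-\|\theta-\theta'\|^2$, it has $y_\theta=X/b_X$, and $y_{\theta'}\ge1/(2dM^2)$ for $\theta'\ne\theta$. The agent gets $0$ from $(\theta,X)$ and at most $\lambda(i-2^i)<0$ from $(\theta',i)$. Hence $\OPT=\lambda X$ in $I_\theta$.

\paragraph{Indistinguishability.}
For a contract $t$, let $\theta(t)$ be the lexicographically first minimizer of $y_\theta(t)$. In the base instance, some best response to $t$ is null or has the form $(\theta(t),i)$. Call it the base answer. If $\theta\ne\theta(t)$, the base answer is available in $I_\theta$, and so it is a best response there too. In that case the oracle for $I_\theta$ returns it, and $u_P(t)\le2\lambda$ in $I_\theta$.

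Fix the random bits of an algorithm that makes at most $Q$ queries, and run it with the base answers. Its queries and its output form at most $Q+1$ contracts. Unless $\theta=\theta(t)$ for one of them, the run on $I_\theta$ is identical and obtains at most $2\lambda$. For uniformly random $\theta$, the success probability is therefore at most $(Q+1)/M^d$.
\end{proof}

The same argument shows that Theorem~\ref{thm:cf} needs a bound on $m$.

\begin{proposition}\label{prop:largem}
Every constant-factor approximation for complement-free instances needs $2^{\Omega(m)}$ queries, even when $n$ and $L$ are polynomial in $m$.
\end{proposition}
\begin{proof}
Let $d=m-1\ge4$ be even, let $X$ be a constant, and put $\lambda=2^{-X}/d$. Every non-zero outcome has reward $R=dX$. Besides the null strategy, there is a strategy $(S,i)$ for each $i\in[X]$ and each $S\subseteq[d]$ with $|S|\in\{1,d/2\}$. It yields each outcome in $S$ with probability $\lambda2^i$, and otherwise outcome $0$. It costs $\lambda|S|(2^iR-i)$. The instance is complement-free, with the $dX$ singleton strategies as the basic ones.

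With $y_j=R-t(j)+t(0)$, strategy $(S,i)$ gives the agent $t(0)+\lambda\sum_{j\in S}(i-2^iy_j)$ and the principal $\lambda2^i\sum_{j\in S}y_j-t(0)$. Comparing it with $(S,i-1)$, or with the null strategy, gives $u_P(t)\le\lambda d$ for every $t$.

For a set $S$ of size $d/2$, obtain $I_S$ by deleting $(S,i)$ for all $i<X$. This instance is still complement-free. Take the normalized contract with $y_j=X2^{-X-1}$ for $j\in S$ and $y_j=R$ otherwise. Strategy $(S,X)$ gives each party $\lambda dX/4\ge\lambda X$. Singletons give the agent less than $\lambda X$, and the other sets give him a negative utility. So $\OPT\ge\lambda dX/4$ in $I_S$.

For any $t$, some base best response is null, is a singleton strategy, or uses the lexicographically first set of size $d/2$ that minimizes $\sum_{j\in S}y_j$. As in the proof of Theorem~\ref{thm:query}, obtaining more than $(4/X)\OPT$ with probability $1/2$ takes at least $\binom d{d/2}/2-1$ queries.
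\end{proof}

\end{document}
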